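# A short proof of the Petz–Réffy large deviation theorem for truncated Haar unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the large deviation principle for the eigenvalues of a truncated Haar unitary matrix, including the explicit constant and the unique minimizer of the rate function. The lower bound comes from one application of the Cauchy–Schwarz inequality to the Vandermonde determinant, and needs no regularization of the target measure. The minimizer, its uniqueness and the constant all come from completing one square.

## 1. Introduction

Let $D=\{z\in\mathbb C:|z|\le1\}$. Let $\mathcal M$ be the compact space of probability measures on $D$, with the weak topology. For $x\in D^n$ put $L_x=\frac1n\sum_i\delta_{x_i}$.

**Theorem** (Petz–Réffy [1]). *Let $m=m(n)$ satisfy $m/n\to\lambda\in(1,\infty)$. Let $P_n$ be the law of the empirical eigenvalue measure of the upper-left $n\times n$ block of an $m\times m$ Haar unitary matrix. Define*

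$$I(\mu)=-\iint\log|z-w|\,d\mu(z)\,d\mu(w)-(\lambda-1)\int\log(1-|z|^2)\,d\mu(z)+B,$$

$$B=-\frac{\lambda^2}{2}\log\lambda+\frac{\lambda^2-1}{2}\log(\lambda-1)+\frac{\lambda-1}{2}.$$

*Then $I:\mathcal M\to[0,\infty]$ is lower semicontinuous, and for every open $G$ and closed $F$ in $\mathcal M$,*

$$\liminf_{n\to\infty}\frac{\log P_n(G)}{n^2}\ge-\inf_GI,\qquad \limsup_{n\to\infty}\frac{\log P_n(F)}{n^2}\le-\inf_FI .$$

*The function $I$ vanishes at exactly one measure, namely*

$$d\mu_0=\frac{(\lambda-1)\,r}{\pi(1-r^2)^2}\,dr\,d\varphi,\qquad z=re^{i\varphi},\quad 0\le r\le\lambda^{-1/2}.$$

### Previous proofs

Petz and Réffy follow the method of Ben Arous–Guionnet [2], Ben Arous–Zeitouni [3] and Hiai–Petz [4]. For the lower bound they cut the target measure off near the unit circle, smooth it, partition the disc into $n$ cells, and estimate a singular Riemann sum. They obtain $B$ from an exact formula for the normalizing constant, and $\mu_0$ from weighted potential theory [5].

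The simplest route I know in the later literature uses the approach of Dupuis–Laschos–Ramanan [6], Berman [7] and García-Zelada [8]. There the partition is replaced by a change of measure and Jensen's inequality. This leaves two further tasks.

* Jensen's inequality gives the lower bound only at measures of finite entropy. Every other measure of finite energy must be approximated by these, with control of the energy. This is hypothesis (H3) in [7] and (A2′) in [8]; compare (H4) in Chafaï–Gozlan–Zitt [9]. Here it must be verified for a potential that is infinite on the unit circle.
* The minimizer and the constant must still be found. The standard argument [5, Theorem IV.6.1] computes the potential of a candidate and checks the Frostman conditions. Uniqueness rests on the strict positivity of the logarithmic energy of signed measures of mass zero.

Bloom, Levenberg and Wielonsky [10] give another general approach, through Bernstein–Markov inequalities and weighted potential theory.

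### What is new

The contribution is the proof, which removes both tasks.

1. **A lower bound with no approximation step.** Lemma 1 compares the density at *any* configuration with its integral over a small polydisc inside $D^n$. We may therefore sample the configuration from the target measure itself, even if that measure is singular or its support reaches the unit circle. There is no cutoff, smoothing, partition or entropy.
2. **One identity in place of the equilibrium problem.** Formula (6) writes $I$ as a sum of visibly nonnegative terms. It produces $\mu_0$, its uniqueness and the value of $B$ together. It uses no theorem of potential theory and no formula for the normalizing constant.

The ingredients have precedents. Comparing values of a Vandermonde determinant with its integrals is the Bernstein–Markov idea [10], and Berman [11] proves large deviation principles from a much deeper submean inequality. Sampling from the target measure is used in [6–8]. Lemma 2 is an integrated form of the classical multipole expansion of the logarithm. The upper bound is the usual truncation argument [2]. I have not found items 1 and 2 in this form in the literature.

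### Setup

Put $a=\lambda-1$ and $k=m-n-1$, so that $k/n\to a$. We take $n\ge2$ large enough that $k\ge1$. Let $\sigma$ be the uniform probability measure on $D$.

The only result we quote, beyond textbook measure theory, is the formula from which [1] also starts. By Życzkowski and Sommers [12], the joint density of the eigenvalues with respect to $\sigma^{\otimes n}$ is proportional to

$$p_n(x)=|\Delta(x)|^2\prod_{i=1}^n(1-|x_i|^2)^k,\qquad \Delta(x)=\prod_{i<j}\frac{x_i-x_j}{2}.$$

Thus $p_n=e^{-H_n}$, where

$$H_n(x)=\sum_{i\ne j}g(x_i,x_j)+k\sum_iV(x_i),\qquad g(z,w)=\log\frac2{|z-w|},\quad V(z)=\log\frac1{1-|z|^2}.$$

Both $g$ and $V$ are continuous with values in $[0,\infty]$; the factor $2$ is there to make $g\ge0$. Set

$$J(\mu)=\iint g\,d\mu\,d\mu+a\int V\,d\mu,\qquad \Gamma_n(A)=\int_{\{x:\,L_x\in A\}}p_n\,d\sigma^{\otimes n}.$$

Then $I-J$ is a constant, and $P_n=\Gamma_n/\Gamma_n(\mathcal M)$.

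## 2. The two bounds

**Lemma 1.** *For $x\in D^n$ let $\Pi_x=\{(1-\frac1n)x+\frac1nu:u\in D^n\}\subset D^n$. Then*

$$\int_{\Pi_x}p_n\,d\sigma^{\otimes n}\ge c_n\,p_n(x),\qquad\text{where}\quad c_n=n^{-2n}\Big(1-\frac1n\Big)^{n(m-2)}=e^{-O(n\log n)}.$$

*Proof.* Put $s=1-\frac1n$ and $y=sx+(1-s)u$. The function $1-|z|^2$ is concave and nonnegative on $D$, so

$$1-|y_i|^2\ge s\,(1-|x_i|^2).$$

Next, $\Delta(y)$ is a polynomial in $u_1,\dots,u_n$. Every nonconstant monomial has mean zero under $\sigma^{\otimes n}$, so the mean of $\Delta(y)$ is its constant term $\Delta(sx)$. By Cauchy–Schwarz,

$$\int|\Delta(y)|^2\,d\sigma^{\otimes n}(u)\ge|\Delta(sx)|^2=s^{n(n-1)}|\Delta(x)|^2 .$$

The lemma follows, since $u\mapsto y$ has Jacobian $n^{-2n}$ and $nk+n(n-1)=n(m-2)$. ∎

**Lower bound.** We metrize $\mathcal M$ by $W(\mu,\nu)=\sup_f|\int f\,d\mu-\int f\,d\nu|$, where $f$ ranges over the 1-Lipschitz functions. If $y\in\Pi_x$, then $|y_i-x_i|\le2/n$ for all $i$, so $W(L_x,L_y)\le2/n$.

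Let $G$ be open and let $\mu\in G$ have $J(\mu)<\infty$. Choose $\delta>0$ so that $G$ contains the ball of radius $2\delta$ about $\mu$, and put

$$A_n=\{x\in D^n:W(L_x,\mu)<\delta\}.$$

By the law of large numbers, $\mu^{\otimes n}(A_n)\to1$.

If $n>2/\delta$ and $x\in A_n$, then $L_y\in G$ for every $y\in\Pi_x$. So Lemma 1 gives

$$\log\frac{c_n}{\Gamma_n(G)}\le H_n(x)\qquad\text{for every }x\in A_n.$$

Average this over $A_n$ with respect to $\mu^{\otimes n}$. Since $H_n\ge0$,

$$\log\frac{c_n}{\Gamma_n(G)}\le\frac{\int_{D^n} H_n\,d\mu^{\otimes n}}{\mu^{\otimes n}(A_n)}=\frac{n(n-1)\iint g\,d\mu\,d\mu+nk\int V\,d\mu}{\mu^{\otimes n}(A_n)}=n^2J(\mu)+o(n^2).$$

As $\log c_n=o(n^2)$ and $\mu$ was arbitrary,

$$\liminf_{n\to\infty}n^{-2}\log\Gamma_n(G)\ge-\inf_GJ.\tag{1}$$

**Upper bound.** For $T>0$ define $J_T$ like $J$, with $\min(g,T)$ and $\min(V,T)$ in place of $g$ and $V$. Each $J_T$ is continuous on $\mathcal M$, and $J_T\uparrow J$ as $T\to\infty$. In particular $J$ and $I$ are lower semicontinuous. Accounting for the $n$ diagonal terms, we have

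$$n^{-2}H_n(x)\ge J_T(L_x)-T/n-T\,|k/n-a|\qquad(x\in D^n).$$

Let $F$ be closed and let $b<\inf_FJ$. The open sets $\{J_T>b\}$ increase with $T$ and cover the compact set $F$, so one of them contains $F$. For that $T$, the last inequality gives $\Gamma_n(F)\le e^{-n^2b+o(n^2)}$. Hence

$$\limsup_{n\to\infty}n^{-2}\log\Gamma_n(F)\le-\inf_FJ.\tag{2}$$

## 3. Completing the square

For $\mu\in\mathcal M$, $t\ge0$ and $\ell=0,1,2,\dots$, put

$$M_\ell(t)=\int_{|z|\le t}z^\ell\,d\mu(z).$$

In particular, $M_0(t)\in[0,1]$ is the mass of the disc of radius $t$.

**Lemma 2.** *For every $\mu\in\mathcal M$, with the value $+\infty$ allowed,*

$$-\iint\log|z-w|\,d\mu\,d\mu=\int_0^1M_0(t)^2\,\frac{dt}t+\sum_{\ell\ge1}S_\ell,\qquad S_\ell=2\int_0^\infty|M_\ell(t)|^2\,\frac{dt}{t^{2\ell+1}}.\tag{3}$$

*Proof.* If $\mu$ has an atom at $0$, both sides are infinite. Otherwise $r=\max(|z|,|w|)$ is positive almost everywhere. Put $\xi=z\bar w/r^2$, which equals $z/w$ if $r=|w|$ and $\bar w/\bar z$ if $r=|z|$. Then $|\xi|\le1$ and

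$$-\log|z-w|=-\log r-\log|1-\xi|.$$

We have

$$-\log r=\int_r^1\frac{dt}t,\qquad \frac{\xi^\ell}{\ell}=2\int_r^\infty z^\ell\bar w^\ell\,\frac{dt}{t^{2\ell+1}}\quad(\ell\ge1).$$

The first integrand is positive, and the modulus of the second has integral at most $1/\ell$, so Fubini's theorem applies to both. Since $r\le t$ means that $|z|\le t$ and $|w|\le t$, it gives

$$-\iint\log r\,d\mu\,d\mu=\int_0^1M_0(t)^2\,\frac{dt}t,\qquad \iint\frac{\xi^\ell}\ell\,d\mu\,d\mu=S_\ell .$$

For $\rho>1$, the series $-\log|\rho-\xi|=-\log\rho+\operatorname{Re}\sum_{\ell\ge1}\rho^{-\ell}\xi^\ell/\ell$ converges uniformly. Therefore

$$-\iint\log|\rho-\xi|\,d\mu\,d\mu=-\log\rho+\sum_{\ell\ge1}\rho^{-\ell}S_\ell .$$

As $\rho\downarrow1$, the quantity $|\rho-\xi|$ decreases, because $\operatorname{Re}\xi\le1$. Monotone convergence on both sides gives $-\iint\log|1-\xi|\,d\mu\,d\mu=\sum_{\ell\ge1} S_\ell$. ∎

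For $0\le t<1$ put

$$q(t)=\frac{at^2}{1-t^2},\qquad h(t)=\min(q(t),1).$$

Note that $q(t)\le1$ exactly when $t\le\lambda^{-1/2}$. Since $aV(z)=\int_0^{|z|}2q(t)\,dt/t$, Tonelli's theorem gives

$$a\int V\,d\mu=\int_0^12q\,(1-M_0)\,\frac{dt}t.\tag{4}$$

Add (3) and (4), and complete the square:

$$M_0^2+2q(1-M_0)=(M_0-h)^2+2(q-h)(1-M_0)+h(2-h).\tag{5}$$

All three terms on the right are nonnegative, and the last does not depend on $\mu$. To integrate it, substitute $v=q(t)$ on $(0,\lambda^{-1/2})$, where $\frac{dt}t=\frac{a\,dv}{2v(a+v)}$:

$$\int_0^1h(2-h)\,\frac{dt}t=\frac a2\int_0^1\frac{2-v}{a+v}\,dv+\frac{\log\lambda}2=\frac{\lambda^2-1}2\log\frac\lambda{\lambda-1}-\frac{\lambda-1}2+\frac{\log\lambda}2=-B.$$

Thus, for every $\mu\in\mathcal M$,

$$\boxed{\;I(\mu)=\int_0^1\Big[(M_0-h)^2+2(q-h)(1-M_0)\Big]\frac{dt}t+2\sum_{\ell\ge1}\int_0^\infty|M_\ell|^2\,\frac{dt}{t^{2\ell+1}}\;}\tag{6}$$

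## 4. Proof of the theorem

**The minimum is zero.** By (6), $I\ge0$. The rotation-invariant probability measure with $M_0=h$ on $[0,1)$ has $M_\ell=0$ for $\ell\ge1$. Since $(q-h)(1-h)=0$, every term of (6) vanishes for this measure. It equals $\frac1{2\pi}q'(r)\,dr\,d\varphi$ on $r\le\lambda^{-1/2}$, which is $\mu_0$.

**The minimizer is unique.** Suppose $I(\mu)=0$. By (6), each function $M_\ell$ of $\mu$ agrees with that of $\mu_0$ almost everywhere, and hence everywhere by right continuity. So the complex measures $z^\ell\mu$ and $z^\ell\mu_0$ have the same image under $z\mapsto|z|$. It follows that

$$\int z^\ell|z|^{2j}\,d\mu=\int z^\ell|z|^{2j}\,d\mu_0\qquad(\ell,j\ge0).$$

These integrands and their conjugates are all the monomials in $z$ and $\bar z$. By the Weierstrass approximation theorem, $\mu=\mu_0$.

**The large deviation bounds.** Since $I-J$ is constant and $\min I=0$, the minimum of $J$ is finite and $I=J-\min J$. Taking $G=F=\mathcal M$ in (1) and (2) shows that

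$$n^{-2}\log\Gamma_n(\mathcal M)\to-\min J.$$

Subtracting this from (1) and (2) gives the two bounds for $P_n=\Gamma_n/\Gamma_n(\mathcal M)$. Lower semicontinuity of $I$ was proved in Section 2. ∎

The almost sure convergence stated in [1] follows as usual. On the compact set $\{\mu:W(\mu,\mu_0)\ge\varepsilon\}$, the infimum of $I$ is positive. The $P_n$-probabilities of this set are therefore summable, and the Borel–Cantelli lemma shows that the empirical eigenvalue measures converge to $\mu_0$ almost surely.
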